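\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Xr}{X_{\rm rad}}

\begin{document}

\begin{center}
{\bf\Large Uniqueness of positive solutions and ground states of the\\[1mm]
planar Schr\"odinger-Poisson system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract:} We study the planar Schr\"odinger-Poisson system in the form
\[
-\Delta u+u+\gamma\,(\log|\cdot|*u^2)u=|u|^{p-2}u\quad\text{in }\R^2 .
\]
For $\gamma=1$ and $p>2$, Du and Weth \cite{DW} found a mountain pass solution and a ground state. We prove that, for every $p>2$ and every $\gamma\in[\frac19,1]$, there is exactly one positive solution up to translation. It is nondegenerate, it lies at the mountain pass level, and up to sign and translation it is the only ground state. The lower bound on $\gamma$ is used only for $p<3$, and the upper bound only for $p>4$. We also show that uniqueness becomes false if either bound is dropped.
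\end{quote}

\section{Introduction}

Standing waves of the planar Schr\"odinger-Poisson system with attractive interaction and a focusing power nonlinearity are described by
\begin{equation}\label{system}
\begin{cases}
-\Delta u+u+2\pi\gamma\,\Phi u=|u|^{p-2}u&\text{in }\R^2,\\
\Delta\Phi=u^2&\text{in }\R^2,
\end{cases}
\end{equation}
where $p>2$ and $\gamma>0$. Taking for $\Phi$ the logarithmic potential of $u^2$, one arrives at
\begin{equation}\label{eq}
-\Delta u+u+\gamma\,(\log|\cdot|*u^2)u=|u|^{p-2}u\quad\text{in }\R^2 .
\end{equation}
The usual normalizations are $\gamma=1$ and $\gamma=\frac1{2\pi}$. Following Stubbe \cite{St} and Cingolani and Weth \cite{CW}, we work in the Hilbert space
\[
X=\Big\{u\in H^1(\R^2):\int_{\R^2}\log(1+|x|)u^2\,dx<\infty\Big\}.
\]
Solutions of \eqref{eq} are understood to be critical points in $X$ of
\[
I(u)=\frac12\int_{\R^2}(|\nabla u|^2+u^2)\,dx+\frac\gamma4\int_{\R^2}\int_{\R^2}\log|x-y|\,u^2(x)u^2(y)\,dxdy-\frac1p\int_{\R^2}|u|^p\,dx .
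\]
Let $c_g$ be the infimum of $I$ over all nontrivial solutions. Nontrivial solutions attaining it are called ground states. Let $c_{mp}$ be the mountain pass value of $I$ for paths joining $0$ to $\{I<0\}$. With $u_t(x)=t^2u(tx)$ and $J(u)=\frac{d}{dt}I(u_t)|_{t=1}$, we also put
\[
\mathcal M=\{u\in X\setminus\{0\}:J(u)=0\},\qquad c_{\mathcal M}=\inf_{\mathcal M}I,\qquad c_{mm}=\inf_{u\in X\setminus\{0\}}\sup_{t>0}I(u_t).
\]

Ground states were obtained in \cite{CW} for $p\ge4$. The main theorem of Du and Weth \cite[Theorem 1.1]{DW}, stated for $\gamma=1$, provides solutions at the levels $c_{mp}$ and $c_g$ for all $p>2$. For $p\ge3$ they also show that the four levels agree and that ground states have one sign. Cao, Dai and Zhang \cite{CDZ} extended these results to general coefficients. Whether $c_g=c_{mp}$ for $2<p<3$ is left open in \cite{DW,CDZ,DX}.

Less is known about uniqueness. Without the local term, the positive solution is unique \cite{CSV,CW} and nondegenerate \cite{BCV}. The recent uniqueness theorems for Choquard equations in \cite{FLZ,XZZ} also concern equations without a local term. In the presence of that term, Guo, Liang and Li \cite{GLL} proved uniqueness of minimizers with almost critical mass for $p=4$ and an external logarithmic potential. See \cite{Luo} for ground states of a related Schr\"odinger-Newton equation. We are not aware of a uniqueness result for \eqref{eq} with $\gamma=1$ for any $p>2$.

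Our standing condition on $p>2$ and $\gamma>0$ is
\begin{equation}\label{H}
\gamma\ge\tfrac19\quad\text{if }p<3,\qquad\qquad\gamma\le1\quad\text{if }p>4 .
\end{equation}
It is empty for $3\le p\le4$, and both usual normalizations satisfy it for every $p>2$.

\begin{theorem}\label{th1}
Assume \eqref{H}. Then \eqref{eq} has exactly one positive radial solution $u_*$, and every positive solution is a translate of $u_*$. Moreover, $u_*$ has Morse index one and
\[
\ker I''(u_*)=\operatorname{span}\{\partial_1u_*,\partial_2u_*\}.
\]
\end{theorem}

The next result identifies both solutions of \cite[Theorem 1.1]{DW}.

\begin{theorem}\label{th2}
Assume \eqref{H}. Then $I(u_*)=c_g=c_{\mathcal M}=c_{mm}=c_{mp}$, and the nontrivial solutions with $I(u)\le c_{mp}$ are precisely the functions $\pm u_*(\cdot-x_0)$, $x_0\in\R^2$.
\end{theorem}

One might expect uniqueness for all $p$ and $\gamma$. This is false. Let $u_0$ denote the positive radial solution of $-\Delta u+u+(\log|\cdot|*u^2)u=0$.

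\begin{theorem}\label{th3}
Equation \eqref{eq} has at least two positive radial solutions in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\gamma>u_0(0)^2$ is fixed and $p$ is sufficiently large;
\item[\rm(ii)] $p$ is sufficiently close to $2$ and $\gamma=b^{-2/(p-2)}$, where $b>1$ is a suitable constant.
\end{enumerate}
\end{theorem}

So neither restriction in \eqref{H} can be removed. We do not claim that the constants $\frac19$ and $1$ are optimal.

The main step is to show that \emph{every} positive solution is nondegenerate among radial functions. For $p\le4$ this follows from an identity which makes $I''(u)$ positive on radial functions orthogonal to $u$. For $p>4$, Theorem \ref{th3} shows that the argument has to be quantitative. From a kernel element we construct two functions, each of which forces the other to be increasing. This yields an inequality between the mass of $u$, its $L^p$-norm and its deviation from a Gaussian. A convexity property of $\log u$ yields a second such inequality, and the two are incompatible for $\gamma\le1$.

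Several other ingredients are borrowed. Uniqueness is deduced from nondegeneracy by continuation, a strategy used for instance in \cite{FL}. Nonradial perturbations are treated as in \cite{Le,BCV}. Lemma \ref{delta} relies on a generalized Pohozaev function as in \cite{Ya,KT,SW}, and the fibering argument for Theorem \ref{th2} is that of \cite{DW}.

Section 2 contains preliminary results. Radial nondegeneracy is proved in Section 3 for $p\le4$ and in Section 4 for $p>4$. Theorems \ref{th1} and \ref{th2} are proved in Section 5, and Theorem \ref{th3} in Section 6. We write $\|\cdot\|$ and $|\cdot|_s$ for the norms of $H^1(\R^2)$ and $L^s(\R^2)$, $\Xr$ for the radial functions in $X$, and $C$ for various positive constants. Orthogonality refers to $L^2(\R^2)$.

\section{Preliminaries}

For the continuation argument we need the slightly more general equation
\begin{equation}\label{eqb}
-\Delta u+u+\gamma\,(\log|\cdot|*u^2)u=b|u|^{p-2}u,\qquad b\ge0,
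\end{equation}
with $I$, $J$ and $\mathcal M$ modified accordingly. Multiplying $u$ by $\sqrt\gamma$ turns $\gamma$ into $1$ and changes only $b$. We use the following known facts.

\begin{proposition}\label{known}
\begin{enumerate}
\item[\rm(i)] {\rm\cite{CW}} The embedding $X\subset L^s(\R^2)$ is compact for $2\le s<\infty$. The double integral in $I$ is a bounded quartic form on $X$, and it is at least $-C|u|_{8/3}^4$.
\item[\rm(ii)] {\rm\cite{CW,DW,CDZ}} Solutions of \eqref{eqb} are classical and decay faster than any exponential. Nontrivial solutions lie in $\mathcal M$.
\item[\rm(iii)] {\rm\cite{CW}} After a translation, a positive solution of \eqref{eqb} is radial and strictly decreasing. For $b=0$ there is exactly one positive radial solution.
\item[\rm(iv)] {\rm\cite[Theorem 1.1]{CW}} For $p\ge4$ there is a positive solution with energy $\inf_{\varphi\ne0}\sup_{t>0}I(t\varphi)$.
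\item[\rm(v)] {\rm\cite[Theorem 1.1]{DW}, \cite[Theorem 1.2]{CDZ}} Equation \eqref{eq} has a nontrivial solution with energy $c_{mp}$.
\end{enumerate}
\end{proposition}

By (i), $I$ is of class $C^2$. For $u\in X\setminus\{0\}$ we set
\[
M=|u|_2^2,\quad\mu=\gamma M,\quad k=\frac{|\nabla u|_2^2}M,\quad\nu=\frac{2b|u|_p^p}{pM},\quad\ell=\frac1{M^2}\iint\log|x-y|\,u^2(x)u^2(y)\,dxdy .
\]
Then
\begin{equation}\label{fibre}
\frac1{Mt^3}\frac{d}{dt}I(u_t)=2k+\mu\ell-\frac\mu4+t^{-2}-\mu\log t-(p-1)\nu\,t^{2p-6}.
\end{equation}

\begin{lemma}\label{neg}
Let $p\ge3$, or let $2<p<3$, $b=1$ and $\gamma\ge\frac19$. Then every $u\in\mathcal M$ satisfies
\[
2+\mu+2(p-3)(p-1)\nu>0 .
\]
\end{lemma}

\begin{proof}
Only the case $\theta:=p-2\in(0,1)$ needs a proof. For $\varrho=u^2/M$, the sharp logarithmic Hardy-Littlewood-Sobolev \cite{CL} and Sobolev \cite{We} inequalities read
\[
-2\ell-1-\log\pi\le\int\varrho\log\varrho\,dx\le\log\frac k{\pi e}.
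\]
Combining them as in \cite{DFJ}, we get $2\ell\ge-\log k$.

Suppose that $\mu\le2(1-\theta^2)\nu-2$. Then $\nu>1$ and $\mu\le2(1-\theta^2)(\nu-1)$. Let $y=2(\frac1\theta-1)\log\nu$, so that $\nu^{2/\theta}=\nu^2e^y$. Since $\nu-1\le\nu\min\{1,\log\nu\}$,
\[
\mu\le(1+\theta)\nu\min\{2(1-\theta),\theta y\}\le(1+\theta)\nu\,\frac{2y}{2+y}.
\]
Inserting $2\ell\ge1-\log\nu-k/\nu$ into $J(u)=0$ gives $(2-\frac\mu{2\nu})k\le(1+\theta)\nu+\frac\mu2\log\nu$. Hence $(1+\theta^2)k\le(1+\theta)\nu(1+\frac y2)$, and so
\[
\mu k\le2y\nu^2\le\tfrac2e\,\nu^{2/\theta}.
\]
On the other hand, the isoperimetric inequality gives $|u|_4^4\le\frac1{4\pi}|\nabla u^2|_1^2\le M^2k/\pi$. By H\"older's inequality,
\[
\tfrac94\,\nu^{2/\theta}\le\big((1+\tfrac\theta2)\nu\big)^{2/\theta}=\Big(\frac{|u|_p^p}M\Big)^{2/\theta}\le\frac{|u|_4^4}M\le\frac{\mu k}{\pi\gamma}.
\]
Thus $\gamma\le\frac8{9\pi e}<\frac19$, a contradiction.
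\end{proof}

Until the end of Section 4, $u=u(r)$ is a positive radial solution of \eqref{eqb}. It is smooth, and its derivatives decay exponentially. A prime denotes $d/dr$, and a dot denotes $d/dt=r\,d/dr$ with $t=\log r$. We put
\begin{gather*}
V=1+\gamma\log|\cdot|*u^2,\qquad q=bu^{p-2},\qquad W=V-q,\qquad\eta=-\dot u/u,\\
F(r)=\frac1M\int_{B_r(0)}u^2\,dx,\qquad f=\dot F=\frac{2\pi}Mr^2u^2,\qquad[h](r)=\int_0^rh\,dF,\qquad\av h=[h](\infty).
\end{gather*}
Newton's theorem gives
\begin{equation}\label{newton}
V(r)=1+\mu\int_0^\infty\log\max\{r,\tilde r\}\,dF(\tilde r),\qquad\ell=\int_0^\infty\log r\,d(F^2).
\end{equation}
From this and $\Delta u=Wu$ we obtain
\begin{equation}\label{ode}
\dot V=\mu F,\qquad\dot q=-(p-2)\eta q,\qquad\dot f=2(1-\eta)f,\qquad\dot\eta=\eta^2-r^2W .
\end{equation}
In particular, $W$ is increasing, $[\eta]=F-f/2$, and $\av{\dot h}=2\av{(\eta-1)h}$ for $h=q,V$. Multiplying $\ddot u=r^2Wu$ by $\dot u$ and integrating gives $\av{W\eta}=0$. Therefore
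\begin{equation}\label{means}
\av\eta=1,\qquad\av q=\frac p2\nu,\qquad\av{q\eta}=\av{V\eta}=\nu,\qquad\av V=1+\mu\ell=\nu-\frac\mu4 .
\end{equation}

\begin{lemma}\label{shape}
For $r>0$ we have $\dot\eta>0$ and $\dot\eta>\eta-\frac12$. Moreover, $v:=\eta/r^2$ is positive and nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $u'^2-Wu^2$ has derivative $-2u'^2/r-W'u^2<0$ and tends to $0$. So it is positive on $[0,\infty)$, which means that $\dot\eta>0$ and $v(0)=-W(0)/2>0$. Next, $\varphi=\sqrt r\,u$ solves $\varphi''=\widetilde W\varphi$ with the increasing function $\widetilde W=W-\frac1{4r^2}$. In the same way $\varphi'^2-\widetilde W\varphi^2>0$, which is the inequality $\dot\eta>\eta-\frac12$.

Finally, $Z:=u^2r^2\dot v=u^2(\dot\eta-2\eta)$ vanishes at $0$ and at $\infty$, and by \eqref{ode},
\[
\dot Z=u^2r^4v\,G,\qquad G:=2v-(p-2)q-\frac{\mu F}{r^2v}.
\]
Suppose that $(r_0,r_1)$ is a component of $\{Z>0\}$. On this interval $v$ increases, while $q$ and $F/r^2$ are nonincreasing. Hence $G$ increases there. Since $Z(r_0)=0$, $G$ is positive at points arbitrarily close to $r_0$, and thus on all of $(r_0,r_1)$. This contradicts $Z(r)\to0$ as $r\to r_1$.
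\end{proof}

We shall also regard $s=r^2$ as a function of $z=-\log(1-F)\in[0,\infty)$. By Lemma \ref{shape}, $u^2$ is log-convex as a function of $s$, and $ru^2$ is log-concave as a function of $r$. The formulas
\[
s_z=\int_0^\infty\frac{u^2(\sqrt{s+\tau})}{u^2(\sqrt s)}\,d\tau,\qquad r_z=\int_0^\infty\frac{(r+\tau)u^2(r+\tau)}{ru^2(r)}\,d\tau
\]
then show that $s$ is convex and $r$ is concave in $z$. (This is the classical monotonicity of hazard rates.) Both functions vanish at $z=0$, so
\begin{equation}\label{sz}
\frac z2\le\frac s{s_z}\le z,\qquad\Big(\frac s{s_z}\Big)_z\le1 .
\end{equation}

We turn to the linearized operator $L=I''(u)$, that is,
\[
L\phi=A\phi+2\gamma u\,\log|\cdot|*(u\phi),\qquad A=-\Delta+V-(p-1)q .
\]
It is a compact perturbation of the coercive operator $-\Delta+1+\mu\log(1+|x|):X\to X'$. Hence $L:\Xr\to\Xr'$ is an isomorphism whenever it is injective. In that case we call $u$ \emph{radially nondegenerate}. For radial $h$ we have $L(uh)=u(\psi_h-Th)$, where
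\[
Th=r^{-2}(\ddot h-2\eta\dot h)+(p-2)qh,\qquad\dot\psi_h=2\mu[h],\qquad\psi_h=2\mu\av h\log r+o(1)\ \text{ as }r\to\infty .
\]
From \eqref{ode} we compute
\begin{equation}\label{T}
T1=(p-2)q,\qquad T\eta=2q-2V-\mu F,
\end{equation}
as well as $\psi_1=2(V-1)$ and $\psi_{2-\eta}=2(V-1)+\mu(F-1)$. Consequently,
\begin{equation}\label{Lid}
Lu=\big(2V-2-(p-2)q\big)u,\qquad L\big((2-\eta)u\big)=-\big(2+\mu+2(p-3)q\big)u .
\end{equation}

\begin{lemma}\label{nonrad}
On the orthogonal complement of $\Xr$, the operator $L$ is nonnegative and its kernel is spanned by $\partial_1u$ and $\partial_2u$.
\end{lemma}

\begin{proof}
We expand in Fourier modes. On $\varphi(r)\cos j\vartheta$ and $\varphi(r)\sin j\vartheta$, $j\ge1$, the quadratic form of $L$ is $\pi$ times
\[
Q_j(\varphi)=\int_0^\infty\Big(\varphi'^2+\big(V-(p-1)q+j^2r^{-2}\big)\varphi^2\Big)r\,dr-\iint K_j(r,\tilde r)\varphi(r)\varphi(\tilde r)\,drd\tilde r,
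\]
where $K_j=\frac{2\pi\gamma}j\min\{r/\tilde r,\tilde r/r\}^j\,ru(r)\,\tilde ru(\tilde r)$. The function $\zeta=-u'>0$ solves the Euler-Lagrange equation of $Q_1$. So, for $\xi\in C_c^\infty(0,\infty)$,
\[
Q_1(\zeta\xi)=\int_0^\infty\zeta^2\xi'^2r\,dr+\frac12\iint K_1\,\zeta(r)\zeta(\tilde r)\big(\xi(r)-\xi(\tilde r)\big)^2drd\tilde r .
\]
By density and Fatou's lemma, $Q_1\ge0$ with equality only on $\R\zeta$. For $j\ge2$ and $\varphi\neq0$ we have $Q_j(\varphi)>Q_1(|\varphi|)\ge0$.
\end{proof}

\section{Radial nondegeneracy in the case $2<p\le4$}

\begin{lemma}\label{pos}
If $2<p\le4$, then $I''(u)(\phi,\phi)>0$ for every nonzero $\phi\in\Xr$ orthogonal to $u$.
\end{lemma}

\begin{proof}
First let $\phi=uh$, where $h$ is smooth, radial and compactly supported, and $\av h=0$. Then $\xi=[h]/f$ is also smooth and compactly supported, and
\[
h=\omega+h_1\xi\qquad\text{with}\quad\omega=\dot\xi,\quad h_1=\dot f/f=2(1-\eta).
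\]
Consider the symmetric form $B(h,\tilde h)=-\av{hT\tilde h}$. We have
\[
T(h_1\xi)=\xi\,Th_1+r^{-2}\big(2\dot h_1\omega+h_1(\dot\omega-2\eta\omega)\big),
\]
and integration by parts gives
\begin{align*}
B(h_1\xi,h_1\xi)&=\av{r^{-2}h_1^2\omega^2}-\av{\xi^2h_1Th_1},\\
2B(\omega,h_1\xi)&=\av{r^{-2}(2\eta h_1-3\dot h_1)\omega^2}+\av{\xi^2(\partial_tTh_1+h_1Th_1)},\\
\av{h\psi_h}&=-2\mu\int_\R[h]^2\,dt=-2\mu\av{f\xi^2}.
\end{align*}
By \eqref{T}, $\partial_tTh_1=4\mu F+2\mu f+2(p-2)(4-p)\eta q$. Summing up, we obtain
\begin{align*}
\frac{I''(u)(\phi,\phi)}M={}&\big(B(\omega,\omega)+\av{r^{-2}\omega^2}\big)+\av{r^{-2}(3-4\eta+6\dot\eta)\omega^2}\\
&+\av{\big(4\mu F+2(p-2)(4-p)\eta q\big)\xi^2}.
\end{align*}
The first term is $1/M$ times the quadratic form of $A+r^{-2}$ at $u\omega$. It is nonnegative because $-u'$ is a positive supersolution: $(A+r^{-2})(-u')=V'u>0$. The second term is nonnegative because $3-4\eta+6\dot\eta>2\eta$ by Lemma \ref{shape}. Hence $I''(u)(\phi,\phi)\ge4\mu M\av{F\xi^2}$. By density and Fatou's lemma, this inequality extends to all $\phi\in\Xr$ orthogonal to $u$. Its right-hand side vanishes only for $\phi=0$.
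\end{proof}

\begin{proposition}\label{ndsmall}
Let $3\le p\le4$ and $b\ge0$, or let $2<p<3$, $b=1$ and $\gamma\ge\frac19$. Then $u$ is radially nondegenerate and has Morse index one.
\end{proposition}

\begin{proof}
By \eqref{Lid}, \eqref{means} and Lemma \ref{neg}, the function $\phi_0=(2-\eta)u$ satisfies
\[
I''(u)(\phi_0,\phi_0)=-M\big(2+\mu+2(p-3)(p-1)\nu\big)<0 .
\]
A nonzero radial kernel element would span, together with $\phi_0$, a plane in $\Xr$ on which $I''(u)\le0$. Lemma \ref{pos} excludes any such plane. With Lemma \ref{nonrad}, this also gives the Morse index.
\end{proof}

\section{Radial nondegeneracy in the case $p>4$}

In this section $b=1$ and $p>4$, and we write
\[
\eps=\frac2{p-2}\in(0,1),\qquad\beta=\frac{p-4}{4(p-3)}=\frac{1-\eps}{4-2\eps},\qquad\sigma=\frac\nu\mu,\qquad w=\frac2\mu .
\]
Our goal is the following result.

\begin{proposition}\label{ndlarge}
If $p>4$, $b=1$ and $\gamma\le1$, then $u$ is radially nondegenerate.
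\end{proposition}

We begin with two lemmas on the local operator $T$. Let $\delta$ be the smooth radial solution of $T\delta=0$ with $\delta(0)=1$, and let $m=-u^2\dot\delta$. Then
\begin{equation}\label{mdot}
\dot m=(p-2)r^2u^2q\,\delta .
\end{equation}

\begin{lemma}\label{delta}
We have $m>0$ on $(0,\infty)$, and $m\ge r^{-2}/C$ for large $r$.
\end{lemma}

\begin{proof}
With $\alpha=\frac2{p+2}$, let
\[
P=r^{-2\alpha}u^2\Big((\eta-\alpha)^2+\alpha^2-r^2V+\frac2pr^2q\Big),\qquad
Y=r^{-2\alpha}u^2\Big((\alpha-\eta)\dot\delta+\frac{p-2}pr^2q\,\delta\Big).
\]
A computation using \eqref{ode} gives
\[
\dot P=-r^{-2\alpha}u^2\big(4\alpha^3+(2-4\alpha)r^2V+\mu r^2F\big),\qquad\dot Y=-P\dot\delta .
\]
Clearly $P>0$ where $V\le0$. On the half-line where $V>0$, the function $P$ decreases to $0$. So $P>0$ everywhere.

By \eqref{mdot}, $m>0$ for small $r>0$. As long as this holds, $\delta$ decreases and $Y$ increases from $Y(0)=0$. At a first positive zero of $m$, \eqref{mdot} would force $\delta<0$ and hence $Y<0$, which is impossible. Thus $m>0$ and $Y$ increases on $(0,\infty)$. If $\delta$ stays positive, then $m$ increases. Otherwise $\delta<0$ for large $r$, and then $0<Y(1)\le Y\le\eta m\le v(0)r^2m$.
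\end{proof}

For a smooth radial function $g$ with $g(0)=0$, put $\rho_g=u^2\dot g/m$. This function is continuous on $[0,\infty)$, with $\rho_g(0)=Tg(0)/((p-2)q(0))$.

\begin{lemma}\label{comp}
Let $\chi=Tg$, and suppose that $\Gamma=\dot\chi/\dot q$ is nonnegative and nondecreasing on $(0,R)$, where $R\le\infty$. If $\rho_g(r_1)<0$ for some $r_1<R$, then $\rho_g$ is nonincreasing on $[r_1,R)$.
\end{lemma}

\begin{proof}
Let $\Omega=m\big(\chi/q-(p-2)g\big)-(p-2)u^2\dot g\,\delta$. Then $\Omega(0)=0$ and
\[
\dot\rho_g=\frac{r^2u^2q}{m^2}\,\Omega,\qquad\dot\Omega=m\,\partial_t\frac\chi q=\frac{m|\dot q|}{q^2}(\chi-\Gamma q),\qquad\partial_t(\chi-\Gamma q)=-q\dot\Gamma\le0 .
\]
So once $\Omega$ is negative, it stays negative up to $R$. If $\rho_g(0)\ge0$, then $\Omega$ must be negative somewhere in $(0,r_1)$. If $\rho_g(0)<0$, then $\chi(0)<0$, so $\chi-\Gamma q$ and $\Omega$ are negative on all of $(0,R)$.
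\end{proof}

\begin{lemma}\label{mono}
Suppose that $L$ has a nonzero radial kernel element $uh$. Then, after multiplication by a constant,
\[
h=\eps-\eta+(4-2\eps)g,\qquad\text{where}\quad g(0)=0\quad\text{and}\quad0\le\dot g\le\dot\eta/2 .
\]
\end{lemma}

\begin{proof}
Since $V\to\infty$, elliptic regularity and the maximum principle show that $uh$ is smooth and decays exponentially together with its derivative. We normalize $h$ so that $h(0)=c\eps$ with $c\in\{0,1\}$, and define $g_1,g_2$ by
\[
h=c(\eps-\eta)+(4-2\eps)g_1,\qquad g_1+g_2=c\eta/2 .
\]
Then $g_i(0)=0$, and $\rho_i:=\rho_{g_i}\to0$ at infinity by Lemma \ref{delta}. From $\partial_tTh=2\mu[h]$, \eqref{T} and $[\eta]=F-f/2$ we get the almost symmetric system
\begin{equation}\label{coop}
\partial_tTg_1=-\mu\Big(\frac c2f+2[g_2]\Big),\qquad\partial_tTg_2=c\dot q-\mu\Big(\frac c2f+2[g_1]\Big).
\end{equation}

Let $\{i,j\}=\{1,2\}$. We claim that if $g_j$ is nondecreasing on $(0,R)$, then Lemma \ref{comp} applies to $g_i$ on $(0,R)$. Indeed, by \eqref{coop}, the function $\Gamma$ for $g_i$ is the sum of a nonnegative constant and
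\[
\frac\mu{p-2}\cdot\frac f{\eta q}\cdot\Big(\frac c2+\frac{2[g_j]}f\Big).
\]
Here $f/(\eta q)=\frac{2\pi}Mu^{4-p}/v$ is increasing, by Lemma \ref{shape} and since $p>4$. In the variable $t$,
\[
\frac{[g_j]}f(t)=\int_0^\infty g_j(t-\tau)\frac{f(t-\tau)}{f(t)}\,d\tau .
\]
This is nonnegative and nondecreasing, because $\partial_t^2\log f=-2\dot\eta<0$. The claim follows.

Now let $R_i=\inf\{r\ge0:\rho_i(r)<0\}\in[0,\infty]$. If $R_i<R_j$, choose $r_1<R_j$ with $\rho_i(r_1)<0$. By the claim,
\[
\rho_j\ge-\rho_i\ge-\rho_i(r_1)>0\qquad\text{on }[r_1,R_j).
\]
This forces $R_j=\infty$ and contradicts $\rho_i\to0$. Hence $R_1=R_2$.

If $c=0$, then $\rho_1=-\rho_2$, and $R_1=R_2$ implies $\rho_1(0)=0$. Thus $h(0)=Th(0)=0$. Integration turns $\partial_tTh=2\mu[h]$ into a homogeneous linear Volterra equation, so $h=0$, which was excluded. Therefore $c=1$. Then $\rho_1+\rho_2>0$ on $[0,\infty)$ by Lemma \ref{shape}, and $R_1=R_2$ is possible only if both are infinite. So $g=g_1$ has the asserted properties.
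\end{proof}

Let $\Lambda(z)=\log(s/z)$. This function is finite at $0$, and $0\le\Lambda_z\le1/z$ by \eqref{sz}. It would be constant for a Gaussian. We measure its growth by
\[
S=2\int_0^\infty e^{-2z}(e^z-1-z)\,\Lambda_z\,dz\ge0,\qquad\text{and we put}\qquad D=\sigma+0.618+\tfrac32S .
\]
The next lemma is the only place where $\gamma\le1$ is used.

\begin{lemma}\label{first}
If $\gamma\le1$, then
\begin{equation}\label{N1}
2\sigma-S+\eps\log\big((1+1/\eps)^2\nu\big)\ge w-\log w+0.164,
\end{equation}
and $D\ge(1+w)/4$.
\end{lemma}

\begin{proof}
Let $d=p/2=1+1/\eps>2$. Since $u^2=\frac M\pi e^{-z}/s_z$ and $\av q=d\nu$,
\[
d^2\nu=\Big(\frac M\pi\Big)^{1/\eps}\int_0^\infty s_z^{-1/\eps}\,d\,e^{-dz}\,{\rm d}z .
\]
We apply Jensen's inequality, use $\log s_z=\Lambda+\log(1+z\Lambda_z)\le\Lambda+z\Lambda_z$, and integrate by parts. As $(1+dz)e^{-dz}\le(1+2z)e^{-2z}$, this gives
\[
\eps\log(d^2\nu)\ge\log\frac M\pi-\Lambda(0)-\int_0^\infty(1+2z)e^{-2z}\Lambda_z\,{\rm d}z .
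\]
On the other hand, with Euler's constant $\gamma_E$, \eqref{newton} yields
\[
2\ell=\int(\log z+\Lambda)\,{\rm d}(F^2)=\log2-\gamma_E+\Lambda(0)+\int_0^\infty(2e^{-z}-e^{-2z})\Lambda_z\,{\rm d}z .
\]
Adding the two relations, we get
\[
\eps\log(d^2\nu)+2\ell\ge\log\frac{2M}\pi-\gamma_E+S .
\]
Now $M\ge\mu=2/w$, and $2\ell=2\sigma-w-\frac12$ by \eqref{means}. Since $\frac12+\log\frac4\pi-\gamma_E>0.164$, \eqref{N1} follows.

If $D<(1+w)/4$, then $2\sigma<w/2-0.736$, and $\nu=2\sigma/w<\frac12$. Since $(1+1/\eps)^2\le2e^{1/\eps}$, \eqref{N1} then gives $w/2-\log w<0.1$. But $w/2-\log w\ge1-\log2>0.3$.
\end{proof}

\begin{lemma}\label{second}
If $\gamma\le1$ and $u$ is radially degenerate, then
\begin{equation}\label{N2}
\sigma+\frac{0.0979\,(1+w)}D\le\beta(1+w).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ and $g$ be as in Lemma \ref{mono}, and put $a_1=\av g\ge0$ and $a_2=(p-3)w\av{qg}\ge0$. By \eqref{Lid} and the symmetry of $L$,
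\[
\av{h(2+\mu+2(p-3)q)}=0,\qquad\av{h(2V+\mu+(p-4)q)}=0 .
\]
We insert $h=\eps-\eta+(4-2\eps)g$ and use \eqref{means}, noting that $4-2\eps=2(p-3)\eps$ and $\av{q(\eps-\eta)}=\eps\nu$. With $U=(V-\av V)/\mu$, the two relations become
\begin{align}
\sigma+(1+w)a_1+a_2&=\beta(1+w),\label{O1}\\
\av{Ug}+(\sigma+\tfrac14)a_1+\beta a_2&=\tfrac18 .\label{O2}
\end{align}

\emph{Step 1: an upper bound for $\av{Ug}$.} Define $R$ by $F(R)=\frac34$, which corresponds to $z_0=\log4$. Let $\kappa=4\int_R^\infty U\,dF$. Since $U$ increases, $G(r)=\int_r^\infty(U-\kappa)\,dF$ is nonpositive for $r\le R$ and nonnegative for $r\ge R$. Using $0\le g'\le\eta'/2$, $(\eta-1)\,dF=-\frac12df$ and $\dot U=F$, we find
\begin{align*}
\av{Ug}-\kappa a_1=\int_0^\infty g'G\,dr&\le\frac12\int_R^\infty\eta'G\,dr=\frac12\int_R^\infty(\eta-1)(U-\kappa)\,dF\\
&=\frac14\int_R^\infty F\,dF-\frac14f(R)\big(\kappa-U(R)\big).
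\end{align*}
The first term in the last line is $\frac7{128}$. Hence, by \eqref{O2},
\begin{equation}\label{bath}
(\sigma+\tfrac14+\kappa)a_1+\beta a_2\ge\tfrac9{128}+\tfrac14f(R)\big(\kappa-U(R)\big).
\end{equation}

\emph{Step 2: the constants in \eqref{bath}.} We need three values of the exponential integral $E_1(x)=\int_x^\infty e^{-\tau}\tau^{-1}d\tau$. Up to errors below $10^{-5}$, they are
\[
E_1(\log2)=0.37867,\qquad E_1(\log4)=0.11866,\qquad E_1(\log16)=0.01746 .
\]
We have $U_z=Fs_z/(2s)$ and $f=2e^{-z}s/s_z$. Let $z_1$ be the value of $s/s_z$ at $z_0$. By \eqref{sz}, $z_1\ge\log2$, and $s/s_z\le z_1+z-z_0$ for $z\ge z_0$. Therefore
\begin{align*}
f(R)\big(\kappa-U(R)\big)=\int_{z_0}^\infty Fe^{-z}\,\frac{z_1s_z}s\,dz&\ge\int_{z_0}^\infty(e^{-z}-e^{-2z})\frac{\log2}{z-\log2}\,dz\\
&=\log2\,\Big(\frac{E_1(\log2)}2-\frac{E_1(\log4)}4\Big)>0.1106 .
\end{align*}
So the right-hand side of \eqref{bath} exceeds $0.0979$. Next, $\av U=0$ gives
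\[
\kappa=\frac12\int_0^\infty(1-e^{-z})\big(\min\{1,4e^{-z}\}-e^{-z}\big)\Big(\frac1z+\Lambda_z\Big)dz .
\]
The term $1/z$ contributes
\[
\tfrac12\big(\gamma_E+\log\log4-\log2+5E_1(\log4)-4E_1(\log16)\big)<0.368 .
\]
The term $\Lambda_z$ contributes at most $\frac32S$, because, with $x=e^z$,
\[
(x-1)\min\{x-1,3\}\le6(x-1-\log x)\qquad\text{for }x\ge1 .
\]
Indeed, the right side minus the left side vanishes at $1$, increases on $[1,3]$, decreases on $[3,4]$, equals $9-6\log4>0$ at $4$, and increases afterwards. Thus $\sigma+\frac14+\kappa\le D$.

\emph{Step 3: conclusion.} By Lemma \ref{first}, $\beta<\frac14\le D/(1+w)$. So \eqref{bath} gives
\[
0.0979\le\frac D{1+w}\big((1+w)a_1+a_2\big),
\]
and \eqref{N2} follows from \eqref{O1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ndlarge}]
We show that \eqref{N1} and \eqref{N2} cannot both hold. Let $y=\sqrt{1+w}$, let $\lambda,n>0$ be parameters, and let $N=4+3\lambda$. We apply $\log x\le x-1$ to $x=2\lambda\sigma/\eps$ and to $x=(1+\eps)^2/(n\eps)$. Since $\nu=2\sigma/w$, \eqref{N1} implies
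\[
(2+2\lambda)\sigma-S\ge w-(1-\eps)\log w+0.164-\frac{(1+\eps)^2}n-\eps\Big(\log\frac n\lambda-2\Big).
\]
Next we multiply \eqref{N2} by $\frac23N$ and use $0.0979Ny^2/D\ge2\sqrt{0.0979N}\,y-D$. This gives
\[
(2+2\lambda)\sigma-S\le\tfrac23N\beta y^2+0.412-\tfrac43\sqrt{0.0979N}\,y .
\]
Let $\bar\beta$ be a tangent line of the concave function $\eps\mapsto\beta$, so that $\beta\le\bar\beta$. The last two inequalities yield $H(\eps)\le0$, where
\[
H(\eps)=w-(1-\eps)\log w-\tfrac23N\bar\beta(\eps)y^2+\tfrac43\sqrt{0.0979N}\,y-0.248-\frac{(1+\eps)^2}n-\eps\Big(\log\frac n\lambda-2\Big).
\]
For fixed $w$, the function $H$ is concave in $\eps$. To reach a contradiction, it is therefore enough to check that $H>0$ at the endpoints of an interval containing $\eps$.

\emph{Case 1: $0<\eps\le\frac13$.} We take $\lambda=\frac13$, $n=8$ and $\bar\beta=\frac14-\frac\eps8$. Then
\begin{align}
H(0)&\ge\tfrac16w-\log w+0.93y-1.21,\label{h1}\\
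H(\tfrac13)&\ge\tfrac{11}{36}w-\tfrac23\log w+0.93y-1.56 .\label{h2}
\end{align}

\emph{Case 2: $\frac13\le\eps<1$.} We take $\lambda=1$, $n=5$ and $\bar\beta=\frac{5-4\eps}{18}$. Then $H(1)\ge\frac{20}{27}w+1.1y-0.92>0$, and
\begin{equation}\label{h3}
H(\tfrac13)\ge\tfrac4{81}w-\tfrac23\log w+1.1y-1.43 .
\end{equation}

The tangents to the concave function $\log w=\log(y^2-1)$ at $y=\frac95,\frac75,\frac53$ give
\[
\log w\le1.608y-2.086,\qquad\log w\le2.917y-4.124,\qquad\log w\le1.875y-2.549 .
\]
Using these bounds in \eqref{h1}, \eqref{h2} and \eqref{h3}, respectively, we see that the right-hand sides are at least
\[
0.166y^2-0.678y+0.709,\qquad0.305y^2-1.015y+0.883,\qquad0.049y^2-0.15y+0.219 .
\]
All three polynomials have negative discriminant, so they are positive. This is the desired contradiction.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

The continuation argument requires two more lemmas.

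\begin{lemma}\label{compact}
The set of $(u,p,\gamma,b)$, where $(p,\gamma,b)$ ranges over a compact subset of $(2,\infty)\times(0,\infty)\times[0,\infty)$ and $u$ is a positive radial solution of \eqref{eqb}, is compact in $X\times\R^3$.
\end{lemma}

\begin{proof}
All constants below are uniform on this set. Since $\eta$ increases and $\av\eta=1$, we have $\eta\le e^z$. Lemma \ref{shape} gives $0<\dot\eta\le2\eta$, so $-1\le sW\le\eta^2$ by \eqref{ode}. Also $W_z\ge V_z\ge\mu F/(2z)$ by \eqref{sz}. Integration over $1\le z\le2$ yields $\mu s(1)\le C$.

By \eqref{sz}, $s(z)\le s(1)\max\{1,z^2\}$. So \eqref{newton} gives $2\ell\le\log(C/\mu)$, and by \eqref{means},
\[
0\le\nu\le1+\frac\mu4+\frac\mu2\log\frac C\mu .
\]
Hence $\mu$ and $\nu$ are bounded. The identity $I'(u)u=0$ gives $k=\frac{p-2}2\nu+\frac\mu4$, so $k$ is bounded too. The same identity and Proposition \ref{known}(i) give $\|u\|^2\le C(\|u\|^4+\|u\|^p)$. Thus $\|u\|^2=M(1+k)$, and with it $\mu$, is bounded above and away from zero.

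Now $V\ge1+\mu\log r$ and $u\le C/r$. Therefore $W\ge1$ outside a fixed ball, and there $u\le Ce^{-r}$ by the maximum principle. It follows that $|V|\le C\log(2+r)$ and that $u$ is bounded in $H^2(\R^2)$. Together with the uniform decay, this gives precompactness in $X$. Every limit is a nonzero nonnegative solution, and hence positive.
\end{proof}

\begin{lemma}\label{open}
Let $0<u\in X$ solve $-\Delta u+Wu=0$, where $W-\mu\log(1+|x|)$ is bounded for some $\mu>0$. Let $u_n\to u$ in $X$ solve $-\Delta u_n+W_nu_n=0$, where the $W_n$ are locally bounded and $W_n\to W$ in the norm of operators $X\to X'$. Then $u_n>0$ for large $n$.
\end{lemma}

\begin{proof}
The operator $-\Delta+W$ has compact resolvent, and $u$ is its first eigenfunction. So its quadratic form is coercive on $X\cap u^\perp$, and the same holds for $-\Delta+W_n$ if $n$ is large. The latter form vanishes on the span of $u_n^+$ and $u_n^-$, which therefore cannot be two-dimensional. Since $u_n\to u$, we get $u_n\ge0$. The strong maximum principle gives $u_n>0$.
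\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In the space of parameters $(p,\gamma,b)$, consider the segment from $(3,\gamma,0)$ to $(3,\gamma,1)$, followed by the segment from $(3,\gamma,1)$ to $(p,\gamma,1)$. By \eqref{H} and Propositions \ref{ndsmall} and \ref{ndlarge}, every positive radial solution along this path is radially nondegenerate. By the implicit function theorem, each lies on a locally unique continuous branch of radial solutions, and these are positive by Lemma \ref{open}. Lemma \ref{compact} then shows that the number of positive radial solutions is finite and locally constant along the path.

For $b=0$ this number is one, by Proposition \ref{known}(iii). So it is one throughout, and the same proposition shows that every positive solution is a translate of the radial one. The radial Morse index is constant along the nondegenerate branch, and it equals one at $b=0$ by Proposition \ref{ndsmall}. Lemma \ref{nonrad} completes the proof.
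\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{fibre} and Lemma \ref{neg}, $\frac{d^2}{dt^2}I(u_t)|_{t=1}<0$ for $u\in\mathcal M$. Hence, for any $u\in X\setminus\{0\}$, each critical point of $t\mapsto I(u_t)$ is a nondegenerate local maximum. This function increases near $0$ and tends to $-\infty$. So it has exactly one critical point $t(u)$, which is its global maximum and depends continuously on $u$.

We can now argue as in \cite[Section 4]{DW}. Since $u_t\to0$ in $X$ as $t\to0$, the fibres provide mountain pass paths. With Proposition \ref{known}(ii) and (v), we obtain
\[
c_{mp}\le c_{mm}=c_{\mathcal M}\le c_g\le c_{mp}.
\]
Every minimizer $u$ of $I$ on $\mathcal M$ is a solution. Indeed, if $I'(u)\varphi<0$, then
\[
I((u+\tau\varphi)_t)<I(u_t)\le c_{\mathcal M}
\]
for all small $\tau>0$ and all $t$ near $1$, and the choice $t=t(u+\tau\varphi)$ gives a contradiction.

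Let $u$ be a nontrivial solution with $I(u)\le c_{mp}$; one exists by Proposition \ref{known}(v). Then $u$ and $|u|$ both minimize $I$ on $\mathcal M$. So $|u|$ is a solution, and it is positive by the strong maximum principle. By Theorem \ref{th1}, $u=\pm u_*(\cdot-x_0)$ for some $x_0$. In particular $I(u_*)=c_{mp}$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

(i) Let $I_0$ be the functional with $b=0$. Its positive radial critical point $\bar u=u_0/\sqrt\gamma$ is radially nondegenerate by Proposition \ref{ndsmall}. Fix $\tau$ with $|\bar u|_\infty<\tau<1$. The function $\zeta_p(s)=\min\{|s|,\tau\}^{p-2}s$ has Lipschitz constant $(p-1)\tau^{p-2}$, which tends to $0$ as $p\to\infty$. For large $p$, the contraction principle therefore yields $\bar u_p\in\Xr$ with $I_0'(\bar u_p)=\zeta_p(\bar u_p)$ and $\bar u_p\to\bar u$ in $X$.

The convergence is uniform, by local elliptic estimates and the decay estimate for radial $H^1$-functions. So for large $p$ we have $|\bar u_p|<\tau$, and $\bar u_p$ solves \eqref{eq}. It is positive by Lemma \ref{open}, and
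\[
I(\bar u_p)\to I_0(\bar u)=\tfrac14\|\bar u\|^2>0 .
\]

On the other hand, for nonzero $\varphi\in C_c^\infty(B_{1/2}(0))$ the logarithmic term of $I$ is negative. Hence
\[
\sup_{t>0}I(t\varphi)\le\frac12\Big(\frac{\|\varphi\|}{|\varphi|_p}\Big)^{\frac{2p}{p-2}}\to\frac{\|\varphi\|^2}{2|\varphi|_\infty^2}\qquad\text{as }p\to\infty .
\]
The limit can be made arbitrarily small, since $H_0^1(B_{1/2}(0))$ does not embed into $L^\infty$. So the energy of the positive solution from Proposition \ref{known}(iv) tends to $0$. After a translation this solution is radial, and it differs from $\bar u_p$ for large $p$.

\medskip
(ii) The function $(u_0)_t$ solves
\[
-\Delta u+\lambda(t)u+(\log|\cdot|*u^2)u=0,\qquad\lambda(t)=t^2\big(1+|u_0|_2^2\log t\big).
\]
Fix $b>1$ with $1-b>\min\lambda$. Then $\lambda(t)=1-b$ has two roots $t_1<t_2$, and $\lambda'(t_i)\ne0$. The distinct functions $\bar u_i=(u_0)_{t_i}$ solve \eqref{eqb} with $p=2$ and $\gamma=1$.

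The linearization $L_i$ at $\bar u_i$ maps $\partial_t(u_0)_t|_{t=t_i}$ to $-\lambda'(t_i)\bar u_i$, so its kernel is orthogonal to $\bar u_i$. On radial functions orthogonal to $\bar u_i$, the operator $L_i$ is positive. This follows by rescaling from Lemma \ref{pos}, applied to $u_0$. Hence $L_i:\Xr\to\Xr'$ is an isomorphism.

Let $p\downarrow2$ and $u\to\bar u_i$ in $X$. Since $\bar u_i>0$, we have $|u|^{p-2}\to1$ in $L^2_{loc}(\R^2)$, and $|u|^{p-2}\le1+|u|$. Because the weight in the norm of $X$ tends to infinity, both $|u|^{p-2}$ and $(p-1)|u|^{p-2}$ tend to $1$ in the norm of operators $X\to X'$. For $p$ close to $2$, the contraction principle thus gives radial solutions of \eqref{eqb} with $\gamma=1$ which converge to $\bar u_1$ and $\bar u_2$, respectively. They are positive by Lemma \ref{open}. Multiplied by $b^{1/(p-2)}$, they solve \eqref{eq} with $\gamma=b^{-2/(p-2)}$. \qed

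\end{document}
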